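\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\pmp}{p{$.$}m{$.$}p{$.$}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\salg}{\sigma\text{-}\mathrm{alg}}
\newcommand{\sH}{\mathrm{H}}
\newcommand{\sI}{\mathrm{I}}
\newcommand{\fh}{\underline{h}}
\newcommand{\ph}{\tilde{h}}
\newcommand{\Borel}{\mathcal{B}}
\newcommand{\given}{\mathbin{|}}
\newcommand{\res}{\restriction}
\newcommand{\BL}{\mathscr{L}}
\newcommand{\HS}{\mathscr{H}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}

\begin{document}

\title{A nonlinear spectral theorem for Rokhlin entropy}
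\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seward proved that, for a free action of a countably infinite group, the part of the Koopman representation singular with the left-regular representation carries no Rokhlin entropy. We prove a quantitative and nonlinear strengthening. Given a partition $\alpha$ of finite entropy and $\theta, \eta \in (0,1)$, we find a factor over which a random sample of density $\theta$ of the translates of $\alpha$ explains at most a fraction $\eta$ of the variance of any function. Every finite partition in this factor has outer Rokhlin entropy at most $(1+1/\eta)\theta \sH(\alpha)$, and this bound is asymptotically sharp. Over such a factor, polynomials of every degree satisfy a Poincar\'e inequality and the cumulants of every order are square-summable. Degree one yields Seward's theorem, together with an optimal quantitative form of it. For amenable groups these factors determine the Pinsker algebra, which the Koopman representation does not.
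\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the correlations that remain in a probability-measure-preserving ({\pmp}) action after one conditions on a factor of small entropy. Throughout, $G$ is a countably infinite group and $G \acts (X,\mu)$ is a free {\pmp} action on a standard probability space. For $\xi \subseteq \Borel(X)$ and a $G$-invariant sub-$\sigma$-algebra $\Sigma$, the \emph{outer Rokhlin entropy} of $\xi$ relative to $\Sigma$ is
$$h_G(\xi \given \Sigma) = \inf \Big\{ \sH(\beta \given \Sigma) : \beta \text{ a countable partition, } \xi \subseteq \salg_G(\beta) \vee \Sigma \Big\}$$
(see \cite{S1,AS}). Here $\sH$ is Shannon entropy and $\salg_G(\beta)$ is generated by the translates of $\beta$. We measure the size of a sub-$\sigma$-algebra $\cF$ by
$$\fh_G(\cF \given \Sigma) = \sup \big\{ h_G(\xi \given \Sigma) : \xi \subseteq \cF \text{ a finite partition} \big\},$$
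and we omit $\Sigma$ when it is trivial. By countable sub-additivity, $\fh_G(\cF \given \Sigma)$ vanishes exactly when $h_G(\cF \given \Sigma)$ does. If $G$ is amenable and $\cF$ is invariant, then $\fh_G(\cF)$ and $h_G(\cF)$ both equal the Kolmogorov--Sinai entropy of the factor \cite{AS}.

Rokhlin and Sinai showed that $\Z$-actions of completely positive entropy have countable Lebesgue spectrum \cite{RS}, and Dooley and Golodets extended this to amenable groups \cite{DG}. Hayes found that, for sofic groups, functions with singular spectrum carry no sofic entropy \cite{H1,H2}. Seward then obtained the following for all groups.

\begin{thm}[Seward, \cite{S3}] \label{intro:seward}
Let $\HS \subseteq \BL^2_\mu(X)$ be a closed invariant subspace on which the Koopman representation is singular with the left-regular representation. Then $h_G(\salg(\HS)) = 0$.
\end{thm}

This theorem is qualitative, and it involves only correlations between pairs of functions. In particular it says nothing about a zero entropy action with Lebesgue spectrum, such as the time-one map of a horocycle flow. We will control the joint influence of infinitely many translates of a partition on an arbitrary function, at an explicit price in entropy.

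For a partition $\alpha$ and $P \subseteq G$ set $\alpha^P = \bigvee_{g \in P} g \cdot \alpha$. Let $\Prb_\theta$ be the law of the random set $P \subseteq G$ that contains each element independently with probability $\theta$. Write $\Exp_\cF$ for conditional expectation, and let $r_\theta(\alpha \given \cF)$ be the least $r \geq 0$ such that
\begin{equation} \label{eqn:r}
\int \big\| \Exp_{\cF \vee \alpha^P} f \big\|^2 \, d\Prb_\theta(P) \leq r \|f\|^2 \qquad \text{for all } f \in \BL^2_\mu(X) \ominus \BL^2_\mu(\cF).
\end{equation}
This is the squared maximal correlation, relative to $\cF$, between a point and a random sample of its $\alpha$-name. For the base partition of a Bernoulli shift and trivial $\cF$ it equals $\theta$. Our main theorem says that it can always be made small by conditioning on little entropy.

\begin{thm} \label{intro:main}
Let $\alpha$ be a countable partition with $\sH(\alpha) < \infty$ and let $\theta, \eta \in (0,1)$. Then there is a $G$-invariant sub-$\sigma$-algebra $\cF \subseteq \Borel(X)$ with
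$$r_\theta(\alpha \given \cF) \leq \eta \qquad \text{and} \qquad \fh_G(\cF) \leq \Big( 1 + \frac{1}{\eta} \Big) \, \theta \, \sH(\alpha).$$
\end{thm}

The partition $\alpha$ is not perturbed, and there is no assumption on the ergodicity or the entropy of the action. For every sofic $G$, the entropy bound is sharp up to a factor that tends to $1$ as $\eta$ and $\theta/\eta$ tend to $0$. Moreover $\cF$ cannot in general have zero entropy, even in a Bernoulli shift (Proposition \ref{prop:sharp}). Theorem \ref{thm:main} below is a relative version which handles countably many partitions at once.

The first consequence is a Poincar\'e inequality for polynomials. Its constants depend neither on the degree nor on the number of variables.

\begin{cor} \label{intro:poly}
Let $0 < \epsilon \leq \sH(\alpha) < \infty$. There is an invariant $\cF$ with $\fh_G(\cF) \leq \epsilon$ such that every finite sum $p = \sum_T p_T$, indexed by finite sets $T \subseteq G$ and with $p_T \in \BL^2_\mu(\cF \vee \alpha^T)$, satisfies
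$$\| p - \Exp_\cF p \|^2 \leq \sum_{S \neq \varnothing} \Big( \frac{3 \sH(\alpha)}{\epsilon} \Big)^{|S|} \Big\| \sum_{T \supseteq S} p_T \Big\|^2.$$
\end{cor}

For a multilinear polynomial in the translates of a $\pm 1$-valued function, the norms on the right are those of its partial derivatives. In degree one we obtain the best constant.

\begin{cor} \label{intro:linear}
Let $\sH(\alpha) < \infty$, $\epsilon > 0$, and $L > \sH(\alpha)/\epsilon$. There is an invariant $\cF$ with $\fh_G(\cF) \leq \epsilon$ such that
\begin{equation} \label{eqn:bessel}
\Big\| \sum_g f_g \Big\|^2 \leq L \sum_g \|f_g\|^2
\end{equation}
for all finite families $f_g \in \BL^2_\mu(\cF \vee g \cdot \alpha) \ominus \BL^2_\mu(\cF)$. The threshold $\sH(\alpha)/\epsilon$ cannot be replaced by $c \, \sH(\alpha)/\epsilon$ for any $c < 1$.
\end{cor}

Inequality (\ref{eqn:bessel}) supplies bounded intertwiners from the left-regular representation to the Koopman representation, and Theorem \ref{intro:seward} follows in a few lines (Corollary \ref{cor:koop}). Higher degrees give the corresponding information about higher correlations. Write $\kappa_\cF$ for the joint cumulant computed in the conditional measures over $\cF$.

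\begin{cor} \label{intro:cum}
Let $\mathcal{D} \subseteq \Borel(X)$ be a countable algebra and let $\epsilon > 0$. There is an invariant $\cF$ with $\fh_G(\cF) \leq \epsilon$ such that for all $k \geq 1$ and $A_0, \ldots, A_k \in \mathcal{D}$
$$\sum_{g_1, \ldots, g_k \in G} \kappa_\cF \big( 1_{A_0}, 1_{g_1 \cdot A_1}, \ldots, 1_{g_k \cdot A_k} \big)^2 \in \BL^\infty_\mu(X).$$
\end{cor}

Lastly, for amenable groups Theorem \ref{intro:main} detects the whole Pinsker algebra, including any part of it with Lebesgue spectrum.

\begin{cor} \label{intro:pinsker}
Suppose that $G$ is amenable, the action is ergodic, and $\alpha$ is a generating partition of finite entropy. Then the Pinsker algebra is the intersection of all invariant $\cF$ such that $r_\theta(\alpha \given \cF) < 1$ for some $\theta \in (0,1)$.
\end{cor}

Removing correlations at a small cost in entropy is a familiar theme. On finite products it appears in the pinning lemmas of Montanari \cite{Mo} and Raghavendra--Tan \cite{RT}, and in Eldan's decomposition theorem \cite{El}, whose bound on the averaged covariance matrix is a finite relative of Corollary \ref{intro:linear}. Austin's weak Pinsker theorem \cite{Au} makes a free ergodic action of an amenable group relatively Bernoulli over a factor of small entropy. That property can fail for actions of free groups \cite{B22}, while Theorem \ref{intro:main} holds for every group.

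As in Austin's decrement argument, we enlarge $\cF$ for as long as the drop in an entropy functional pays for the enlargement. Rokhlin entropy offers only sub-additivity for this bookkeeping. The key step is to price each enlargement \emph{relative to the random sample}, so that the sample is paid for only once. For a maximal $\cF$, the operator $M$ whose quadratic form appears in (\ref{eqn:r}) then satisfies $M(1-M) \leq \eta(1-M)$ and fixes only $\cF$-measurable functions. We borrow from \cite{S2} the use of an auxiliary Bernoulli shift to bound Rokhlin entropy, and we pass from entropy to variance with the Poisson matching lemma of Li and Anantharam \cite{LA}.

We point out two limitations. The proof bounds the entropy of all of $\cF$ in the product of $X$ with a Bernoulli shift, relative to that shift, but we do not know whether $\fh_G$ can be replaced by $h_G$ in Theorem \ref{intro:main} when $G$ is non-amenable. Also, we do not treat the non-free actions considered in \cite{S3}.

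\section{Rokhlin entropy and random samples}

Logarithms are natural, $\sigma$-algebras are taken modulo null sets, and $g \cdot f = f \circ g^{-1}$. For a partition $\beta$ and a set $E$, the partition $\beta \res E$ consists of the complement of $E$ and the intersections of $E$ with the cells of $\beta$. An invariant sub-$\sigma$-algebra is called \emph{free} if $G$ acts freely on the associated factor.

We need two known facts. The definition of $h_G$ in \cite{AS} adjoins the invariant sets to $\Sigma$, but for free actions this does not change its value, by \cite[Cor. 1.4]{AS}.

\begin{lem}[Alpeev--Seward, {\cite[Cor. 1.5]{AS}}] \label{lem:add}
For invariant sub-$\sigma$-algebras $\Sigma, \cC_1, \cC_2, \ldots$ we have
$$h_G \Big( \bigvee_n \cC_n \,\Big|\, \Sigma \Big) \leq \sum_n h_G(\cC_n \given \Sigma \vee \cC_1 \vee \cdots \vee \cC_{n-1}).$$
\end{lem}

\begin{lem}[Seward--Tucker-Drob, \cite{ST}] \label{lem:free}
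For every $\delta > 0$ there is a free invariant sub-$\sigma$-algebra $\Omega \subseteq \Borel(X)$ with $h_G(\Omega) < \delta$.
\end{lem}

When $B$ is a Bernoulli shift over $G$, we regard $\Borel(X)$ and $\Borel(B)$ as sub-$\sigma$-algebras of the direct product $X \times B$, and we write $\ph_G$ for outer Rokhlin entropy computed in this product. The next lemma is the outer form of a result in \cite{S2}. We include the proof, which uses the random labeling of Ab\'ert and Weiss \cite{AW}.

\begin{lem} \label{lem:transfer}
For invariant $\cF, \Sigma \subseteq \Borel(X)$ we have $\fh_G(\cF \given \Sigma) \leq \ph_G(\cF \given \Sigma \vee \Borel(B))$.
\end{lem}

\begin{proof}
Fix a finite partition $\xi \subseteq \cF$, a number $c$ exceeding the right-hand side, and $\delta > 0$. By the definition of $\ph_G$ and martingale convergence, there are a finite set $T \ni 1_G$ and finite partitions $\beta$ of $X \times B$, $\sigma \subseteq \Sigma$, and $\zeta$ of $B$, with $\zeta$ depending only on the identity coordinate, such that
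\begin{equation} \label{eqn:approx}
\sH(\beta \given \sigma \vee \zeta^T) < c \qquad \text{and} \qquad \sH(\xi \given \beta^T \vee \sigma \vee \zeta^T) < \delta.
\end{equation}
These inequalities survive a small perturbation of $\beta$ followed by any refinement of $\zeta$. So we may assume that $\beta$ is coarser than $\gamma \vee \zeta^W$, for a finite set $W \ni 1_G$ and a finite partition $\gamma$ of $X$ refining $\xi \vee \sigma$. Now (\ref{eqn:approx}) is an open condition on the joint distribution of $\gamma^T$ and $(g \cdot \zeta)_{g \in TW}$.

Take $\Omega$ from Lemma \ref{lem:free} and increasing finite partitions $\omega_n$ generating $\Omega$. Label the cells of $\omega_n$ independently at random according to the distribution of $\zeta$, and let $\zeta_n$ be the partition of $X$ by labels. The factor given by $\Omega$ is free and hence atomless. So, with $\mu \times \mu$-probability tending to $1$, the $2|TW|$ points $g^{-1} \cdot x$, $g^{-1} \cdot x'$ ($g \in TW$) lie in distinct cells of $\omega_n$. It follows that the measure of each labeled cell of $\gamma^T \vee \zeta_n^{TW}$ has variance tending to $0$, and has mean tending to the measure of the corresponding cell of $\gamma^T \vee \zeta^{TW}$.

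Hence (\ref{eqn:approx}) holds with $\zeta$ replaced by some $\zeta' \subseteq \Omega$ and with $\beta$ replaced by the corresponding coarsening $\beta'$ of $\gamma \vee (\zeta')^W$. Lemma \ref{lem:add}, applied in $X$ to $\Omega$, $\salg_G(\beta')$, and $\salg_G(\xi)$, gives $h_G(\xi \given \Sigma) < c + 2\delta$.
\end{proof}

Now fix a partition $\alpha$ with $\sH(\alpha) < \infty$, a density $\theta \in (0,1)$, and an invariant $\cF \subseteq \Borel(X)$. Left translation of sets makes $(2^G, \Prb_\theta)$ a Bernoulli shift. On $X \times 2^G$ define
$$\hat{\alpha} = \alpha \res \{(x,P) : 1_G \in P\}, \qquad \cY = \salg_G(\hat{\alpha}), \qquad \cA = \cF \vee \cY.$$
We call $\cY$ the \emph{$\theta$-sample of $\alpha$}. It records $P$ and, for each $g \in P$, the cell of $g \cdot \alpha$ containing $x$. For $f \in \BL^2_\mu(X)$ and almost every $P$ we have
\begin{equation} \label{eqn:section}
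(\Exp_\cA f)(\cdot, P) = \Exp_{\cF \vee \alpha^P} f, \qquad (\Exp_{\cA \vee g \cdot \alpha} f)(\cdot, P) = \Exp_{\cF \vee \alpha^{P \cup \{g\}}} f.
\end{equation}
Indeed, for finite $W$ this is clear with $\hat{\alpha}^W$ in place of $\cY$ and with $P \cap W$ in place of $P$ on the right, and we can let $W$ increase to $G$. Set
$$M f = \int \Exp_{\cF \vee \alpha^P} f \, d\Prb_\theta(P), \qquad D_g f = \Exp_{\cA \vee g \cdot \alpha} f - \Exp_\cA f.$$
Then $M$ is a positive contraction of $\BL^2_\mu(X)$ which fixes $\BL^2_\mu(\cF)$, and $r_\theta(\alpha \given \cF)$ is its norm on the orthogonal complement of $\BL^2_\mu(\cF)$.

\begin{lem} \label{lem:es}
For every $f \in \BL^2_\mu(X)$,
$$\langle (1-M) f, f \rangle = \| f - \Exp_\cA f \|^2 \qquad \text{and} \qquad \langle M(1-M) f, f \rangle \leq \theta \sum_{g \in G} \|D_g f\|^2.$$
\end{lem}

\begin{proof}
Put $\psi(P) = \Exp_{\cF \vee \alpha^P} f$. By (\ref{eqn:section}), $\langle Mf, f \rangle = \int \|\psi\|^2 \, d\Prb_\theta = \|\Exp_\cA f\|^2$, which gives the identity. Next we use the Efron--Stein inequality \cite{ES}, which for Hilbert-space-valued functions on $2^G$ is immediate from the Walsh expansion:
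\begin{align*}
\langle M(1-M) f, f \rangle & = \int \|\psi\|^2 \, d\Prb_\theta - \Big\| \int \psi \, d\Prb_\theta \Big\|^2 \\
& \leq \theta (1-\theta) \sum_g \int \| \psi(P \cup \{g\}) - \psi(P \setminus \{g\}) \|^2 \, d\Prb_\theta.
\end{align*}
By (\ref{eqn:section}), the last integral is $\|D_g f\|^2/(1-\theta)$.
\end{proof}

\section{From entropy to variance}

We keep the notation $\alpha$, $\theta$, $\cF$, $\cA$, $D_g$, and we write $\sI(\alpha ; \cC \given \cA) = \sH(\alpha \given \cA) - \sH(\alpha \given \cC \vee \cA)$ for conditional mutual information. The aim of this section is to turn an entropy inequality for partitions of $X$ into a bound on $\sum_g \|D_g f\|^2$. The first step uses freeness.

\begin{lem} \label{lem:spread}
Suppose that $\cF$ is free and that $\sI(\alpha ; \salg_G(\beta) \given \cA) \leq L \, \sH(\beta \given \cA)$ for every finite partition $\beta$ of $X$. Then every such $\beta$ satisfies
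\begin{equation} \label{eqn:star}
\sum_{g \in G} \sI(g \cdot \alpha ; \beta \given \cA) \leq L \, \sH(\beta \given \cA).
\end{equation}
\end{lem}

\begin{proof}
Fix a finite $W \subseteq G$. As $\cF$ is free, there is a countable partition $\{E_j\} \subseteq \cF$ of $X$ such that for each $j$ the sets $g^{-1} \cdot E_j$, $g \in W$, are pairwise disjoint. Set $\beta_j = \beta \res E_j$. Since $E_j \in \cA$, we have $\sum_j \sH(\beta_j \given \cA) = \sH(\beta \given \cA)$.

For partitions $\xi, \xi'$, let $\iota(\xi, \xi') \geq 0$ be the $\cA$-measurable function giving their mutual information in the conditional measures over $\cA$. Its integral is $\sI(\xi ; \xi' \given \cA)$, and $\iota(g \cdot \xi, g \cdot \xi') = g \cdot \iota(\xi, \xi')$. For $g \in W$, the partition $\bigvee_{w \in W} w^{-1} \cdot \beta_j$ agrees with $g^{-1} \cdot \beta$ on the set $g^{-1} \cdot E_j \in \cA$. Therefore
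\begin{align*}
L \, \sH(\beta_j \given \cA) \geq \sI(\alpha ; \salg_G(\beta_j) \given \cA) & \geq \sum_{g \in W} \int_{g^{-1} \cdot E_j} \iota(\alpha, g^{-1} \cdot \beta) \\
& = \sum_{g \in W} \int_{E_j} \iota(g \cdot \alpha, \beta).
\end{align*}
Sum over $j$ and let $W$ increase to $G$.
\end{proof}

We wish to apply (\ref{eqn:star}) to a partition that carries a faint signal about a function $f$. This partition must be defined on $X$, with no reference to the sample, and yet its entropy given $\cA$ must be proportional to $\|f - \Exp_\cA f\|^2$. This is a problem of coding with side information at the decoder, and the following tool from \cite{LA} (see also \cite{LE}) solves it. For completeness we prove the case we need.

\begin{lem}[Li--Anantharam, \cite{LA}] \label{lem:match}
Let $p$ and $q$ be strictly positive probability vectors on a finite set, and let $(e_z)$ be independent exponential variables of mean one indexed by this set. Let $Z$ be the index minimizing $e_z/p(z)$, and let $R$ be the number of indices $w$ with $e_w/q(w) \leq e_Z/q(Z)$. Then $Z$ has law $p$ and
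$$\Exp \log R \leq \mathrm{KL}(p, q) + \log 2, \qquad \text{where } \mathrm{KL}(p, q) = \sum_z p(z) \log \frac{p(z)}{q(z)}.$$
\end{lem}

\begin{proof}
The variables $e_z/p(z)$ are exponential with rates $p(z)$. So $Z$ has law $p$, and their minimum $\tau$ has mean one and is independent of $Z$. Given $Z = z$ and $\tau$, each $e_w - \tau p(w)$ with $w \neq z$ is exponential of mean one. Hence $e_w \leq q(w) \tau p(z)/q(z)$ has conditional probability at most $q(w) \tau p(z)/q(z)$, and so $\Exp(R \given Z = z) \leq 1 + p(z)/q(z)$. Using Jensen's inequality twice,
\begin{equation*}
\Exp \log R \leq \mathrm{KL}(p, q) + \sum_z p(z) \log \Big( 1 + \frac{q(z)}{p(z)} \Big) \leq \mathrm{KL}(p, q) + \log 2. \qedhere
\end{equation*}
\end{proof}

\begin{lem} \label{lem:var}
If (\ref{eqn:star}) holds for every finite partition $\beta$ of $X$, then
$$\sum_{g \in G} \|D_g f\|^2 \leq L \, \| f - \Exp_\cA f \|^2 \qquad \text{for all } f \in \BL^2_\mu(X).$$
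\end{lem}

\begin{proof}
It suffices to bound the sum over a finite set $W$. By density, scaling, and passing to real and imaginary parts, we may assume that $f$ is real with $|f| \leq 1$. Put $f' = \Exp_\cA f$. Fix $0 < a < 1/4$ and $m \geq 1$. As $G$ is infinite, there are $t_1, \ldots, t_m$ with the sets $t_i W$ pairwise disjoint. At each point of $X \times 2^G$ define probability vectors on $\{-1,1\}^m$ by
$$p(z) = \prod_{i=1}^m \frac{1 + a z_i \, (t_i \cdot f)}{2}, \qquad q(z) = \prod_{i=1}^m \frac{1 + a z_i \, (t_i \cdot f')}{2}.$$
Apply Lemma \ref{lem:match} at every point, always with the same family $e = (e_z)$. By Fubini's theorem, for almost every $e$ there are almost nowhere any ties. For such $e$ we obtain functions $Z^e$ and $R^e$ on $X \times 2^G$. Since $p$ depends only on $x$, the level sets of $Z^e$ form a finite partition $\beta^e$ of $X$.

We first bound the right side of (\ref{eqn:star}). The vector $q$ is $\cA$-measurable, so $\cA$ and $R^e$ together determine $Z^e$. Comparing the law of $R^e$ with the probability vector proportional to $(n^{-1-a})_{n \geq 1}$ gives
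\begin{equation} \label{eqn:cost}
\sH(\beta^e \given \cA) \leq \sH(R^e) \leq (1+a) \int \log R^e + \log \sum_{n \geq 1} n^{-1-a}.
\end{equation}
By Taylor's theorem, two laws on $\{-1,1\}$ with means $u, v \in [-a,a]$ have divergence $\mathrm{KL}$ at most $(u-v)^2 / (2(1-a^2))$. Divergence is additive over products. So by Lemma \ref{lem:match}, the right side of (\ref{eqn:cost}) has expectation over $e$ at most
$$\frac{m a^2}{2(1-a)} \| f - f' \|^2 + C_a,$$
where $C_a$ depends only on $a$.

Now consider the left side of (\ref{eqn:star}). Fix $i \leq m$ and $g \in W$, and put $d = t_i \cdot D_g f$. This function is $\cA \vee t_i g \cdot \alpha$-measurable, with $\Exp_\cA d = 0$ and $|d| \leq 2$. In each conditional measure over $\cA$, we may view $1 + a Z^e_i d$ as a positive function of a cell of $\beta^e$ and a cell of $t_i g \cdot \alpha$. It has mean one under the product of the two marginals. By Jensen's inequality, the mean of its logarithm under the joint law is at most the mutual information. Thus
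\begin{equation} \label{eqn:gain}
\sI(t_i g \cdot \alpha ; \beta^e \given \cA) \geq \int \log(1 + a Z^e_i d) \geq a \int Z^e_i d - \frac{a^2}{2} \|D_g f\|^2 - 8 a^3,
\end{equation}
where we used $\log(1+v) \geq v - v^2/2 - |v|^3$ for $|v| \leq 1/2$. The expectation of $Z^e_i$ over $e$ is $a \, (t_i \cdot f)$, and $\langle f, D_g f \rangle = \|D_g f\|^2$. So the right side of (\ref{eqn:gain}) has expectation $\frac{a^2}{2} \|D_g f\|^2 - 8a^3$.

The elements $t_i g$ are distinct. Insert (\ref{eqn:cost}) and (\ref{eqn:gain}) into (\ref{eqn:star}), average over $e$, and divide by $m a^2/2$ to get
$$\sum_{g \in W} \|D_g f\|^2 - 16 a |W| \leq \frac{L}{1-a} \|f - f'\|^2 + \frac{2 L C_a}{m a^2}.$$
Let $m \rightarrow \infty$ and then $a \rightarrow 0$.
\end{proof}

\section{Spectral gap over factors of small entropy}

We are ready for the main theorem. Theorem \ref{intro:main} is the case of a single partition and trivial $\Sigma$. The partial order in the proof is modeled on Ekeland's variational principle \cite{Ek}.

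\begin{thm} \label{thm:main}
Let $G \acts (X,\mu)$ be a free {\pmp} action of a countably infinite group and let $\Sigma$ be an invariant sub-$\sigma$-algebra. Let $(\alpha_n)$ be a finite or infinite sequence of countable partitions of finite Shannon entropy, and let $\theta_n, \eta_n \in (0,1)$. Then there is an invariant $\sigma$-algebra $\Sigma \subseteq \cF \subseteq \Borel(X)$ such that $r_{\theta_n}(\alpha_n \given \cF) \leq \eta_n$ for every $n$ and
\begin{equation} \label{eqn:bound}
\fh_G(\cF \given \Sigma) \leq \sum_n \Big( 1 + \frac{1}{\eta_n} \Big) \, \theta_n \, \sH(\alpha_n \given \Sigma).
\end{equation}
\end{thm}

\begin{proof}
Set $H_n = \sH(\alpha_n \given \Sigma)$. If the sum in (\ref{eqn:bound}) is zero take $\cF = \Sigma$, and if it is infinite take $\cF = \Borel(X)$. Otherwise $\delta = \sum_n \theta_n^2 H_n/\eta_n$ is positive and finite, and Lemma \ref{lem:free} provides a free $\Omega$ with $h_G(\Omega) < \delta$.

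We work in $X \times B$, where $B$ is the Bernoulli shift $\prod_n (2^G, \Prb_{\theta_n})$. Let $\cY_n = \salg_G(\hat{\alpha}_n)$ be the $\theta_n$-sample of $\alpha_n$ taken with the $n^{\text{th}}$ coordinate of $B$, and let $\cY_* = \bigvee_n \cY_n$. Observe that
\begin{equation} \label{eqn:hat}
\sH(\hat{\alpha}_n \given \Sigma \vee \Borel(B)) = \theta_n H_n \qquad \text{and} \qquad \sH(\alpha_n \given \Sigma \vee \hat{\alpha}_n) = (1 - \theta_n) H_n.
\end{equation}
For invariant $\cC$ with $\Sigma \vee \Omega \subseteq \cC \subseteq \Borel(X)$ define
$$\Phi(\cC) = \sum_n \frac{\theta_n}{\eta_n} \, \sH(\alpha_n \given \cC \vee \cY_n).$$
This quantity is finite and non-negative, and it does not increase as $\cC$ grows. Declare $\cC \preceq \cC'$ when
$$\cC \subseteq \cC' \qquad \text{and} \qquad \ph_G(\cC' \given \cC \vee \cY_*) \leq \Phi(\cC) - \Phi(\cC').$$
By Lemma \ref{lem:add}, applied in $X \times B$, this is a partial order.

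We claim that the join $\cC_\infty$ of any non-empty chain is an upper bound for it. Let $\cC_0$ be a member of the chain. Since $\BL^2_\mu(X)$ is separable, the chain contains a sequence $\cC_0 \preceq \cC_1 \preceq \cdots$ whose join is $\cC_\infty$. By Lemma \ref{lem:add} and the monotonicity of $\Phi$,
$$\ph_G(\cC_\infty \given \cC_0 \vee \cY_*) \leq \sum_{k \geq 0} \big( \Phi(\cC_k) - \Phi(\cC_{k+1}) \big) \leq \Phi(\cC_0) - \Phi(\cC_\infty),$$
as claimed. Zorn's lemma now gives a maximal element $\cF$ with $\Sigma \vee \Omega \preceq \cF$.

By Lemma \ref{lem:add} and (\ref{eqn:hat}),
\begin{align*}
\ph_G(\cF \given \Sigma \vee \Borel(B)) & \leq h_G(\Omega) + \ph_G(\cY_* \given \Sigma \vee \Borel(B)) + \ph_G(\cF \given \Sigma \vee \Omega \vee \cY_*) \\
& \leq \delta + \sum_n \theta_n H_n + \Phi(\Sigma \vee \Omega) \\
& \leq \delta + \sum_n \theta_n H_n + \sum_n \frac{\theta_n (1-\theta_n)}{\eta_n} H_n = \sum_n \Big( 1 + \frac{1}{\eta_n} \Big) \theta_n H_n.
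\end{align*}
Lemma \ref{lem:transfer} turns this into (\ref{eqn:bound}).

Now fix $n$, write $\alpha, \theta, \eta$ for $\alpha_n, \theta_n, \eta_n$, and put $\cA = \cF \vee \cY_n$. Let $\beta$ be a finite partition of $X$ and set $\cF' = \cF \vee \salg_G(\beta)$. If $\beta \not\subseteq \cF$, then maximality rules out $\cF \preceq \cF'$, and therefore
\begin{equation} \label{eqn:max}
\frac{\theta}{\eta} \, \sI(\alpha ; \salg_G(\beta) \given \cA) \leq \Phi(\cF) - \Phi(\cF') < \ph_G(\cF' \given \cF \vee \cY_*) \leq \sH(\beta \given \cA).
\end{equation}
If $\beta \subseteq \cF$, then the two outer terms are both zero. These terms involve only $X$ and the $n^{\text{th}}$ coordinate of $B$, and $\cF$ is free because it contains $\Omega$. So Lemmas \ref{lem:spread} and \ref{lem:var} apply with $L = \eta/\theta$. Together with Lemma \ref{lem:es} they give, for all $f \in \BL^2_\mu(X)$,
$$\langle M(1-M) f, f \rangle \leq \theta \sum_g \|D_g f\|^2 \leq \eta \| f - \Exp_\cA f \|^2 = \eta \langle (1-M) f, f \rangle.$$
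Thus $(M - \eta)(1 - M) \leq 0$, and the spectrum of $M$ lies in $[0, \eta] \cup \{1\}$.

It remains to identify the fixed vectors. If $Mf = f$, then $f$ is $\cA$-measurable by Lemma \ref{lem:es}. So $\sH(\beta \given \cA) = 0$ for every finite partition $\beta$ of $X$ that is measurable with respect to $f$. The strict inequality in (\ref{eqn:max}) then forces $\beta \subseteq \cF$. Hence the fixed space of $M$ is exactly $\BL^2_\mu(\cF)$, and $M$ has norm at most $\eta$ on its orthogonal complement.
\end{proof}

\section{Polynomials and the Koopman representation}

A polynomial can be estimated without bias from a random sample of its variables, and this converts Theorem \ref{thm:main} into a Poincar\'e inequality. To allow repeated variables we use $k$ copies of $G$. Write $[k] = \{1, \ldots, k\}$, and let $\bar{T}$ denote the projection to $G$ of a set $T \subseteq [k] \times G$.

\begin{lem} \label{lem:poly}
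Suppose that $r_\theta(\alpha \given \cF) \leq \eta < 1$. Let $p = \sum_T p_T$ be a finite sum, indexed by finite sets $T \subseteq [k] \times G$, with $p_T \in \BL^2_\mu(\cF \vee \alpha^{\bar{T}})$. Set $\nabla_S p = \sum_{T \supseteq S} p_T$. Then
$$\| p - \Exp_\cF p \|^2 \leq \frac{\eta}{1-\eta} \sum_{S \neq \varnothing} \Big( \frac{k}{\theta} \Big)^{|S|} \|\nabla_S p\|^2.$$
\end{lem}

\begin{proof}
Let $V$ denote the sum on the right. It does not involve $p_\varnothing$, so we may alter $p_\varnothing$ and assume $\Exp_\cF p = 0$. Define $\vartheta$ by $1 - (1-\vartheta)^k = \theta$, and note that $\vartheta \geq \theta/k$. Let $Q \subseteq [k] \times G$ contain each element independently with probability $\vartheta$. Then $\bar{Q}$ has law $\Prb_\theta$. The variables $\chi_s = \vartheta^{-1} 1_Q(s) - 1$ are independent, with mean zero and variance at most $k/\theta$. Put
$$\hat{p}(Q) = \sum_{T \subseteq Q} \vartheta^{-|T|} p_T = \sum_T p_T \prod_{s \in T} (1 + \chi_s) = \sum_S \nabla_S p \prod_{s \in S} \chi_s.$$
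The first expression lies in $\BL^2_\mu(\cF \vee \alpha^{\bar{Q}})$. The last shows that $\int \hat{p} \, dQ = p$ and $\int \|\hat{p}\|^2 \, dQ \leq \|p\|^2 + V$. By Cauchy--Schwarz and (\ref{eqn:r}),
$$\|p\|^2 = \int \big\langle \Exp_{\cF \vee \alpha^{\bar{Q}}} \, p, \ \hat{p}(Q) \big\rangle \, dQ \leq \sqrt{\eta} \, \|p\| \, \big( \|p\|^2 + V \big)^{1/2}.$$
Squaring and rearranging gives $(1-\eta) \|p\|^2 \leq \eta V$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{intro:poly} and \ref{intro:linear}]
We may assume $\sH(\alpha) > 0$. Apply Theorem \ref{intro:main} with $\theta = \epsilon \eta / ((1+\eta) \sH(\alpha))$, and then Lemma \ref{lem:poly} with $k = 1$. The choice $\eta = 1/2$ gives Corollary \ref{intro:poly}. For $p = \sum_g f_g$ only singletons $S$ contribute, so (\ref{eqn:bessel}) holds with the constant
$$\frac{\eta}{(1-\eta) \theta} = \frac{1+\eta}{1-\eta} \cdot \frac{\sH(\alpha)}{\epsilon}.$$
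For small $\eta$ we have $\theta < 1$ and this constant is at most $L$. The threshold is optimal by Proposition \ref{prop:sharp}(2) below.
\end{proof}

Next we recover Theorem \ref{intro:seward}, in the relative form that \cite{S3} gives for free actions. Let $\Sigma$ be an invariant sub-$\sigma$-algebra. The \emph{regular module} over $\Sigma$ is $\BL^2_\mu(\Sigma) \otimes \ell^2(G)$, where $G$ acts diagonally and $\BL^\infty_\mu(\Sigma)$ multiplies the first factor. Let $\HS \subseteq \BL^2_\mu(X)$ be a closed subspace invariant under $G$ and $\BL^\infty_\mu(\Sigma)$. It is \emph{singular over $\Sigma$} if no non-zero closed invariant subspace of it embeds isometrically and equivariantly into the regular module.

\begin{cor}[Seward, \cite{S3}] \label{cor:koop}
If $\HS$ is singular over $\Sigma$, then $h_G(\salg(\HS) \given \Sigma) = 0$.
\end{cor}

\begin{proof}
Let $\epsilon > 0$ and let $(A_n)$ be dense in the measure algebra. Apply Theorem \ref{thm:main} to $\alpha_n = \{A_n, X \setminus A_n\}$, with $\eta_n = 1/2$ and with $\theta_n$ so small that $\fh_G(\cF \given \Sigma) \leq \epsilon$. Put $\zeta_n = 1_{A_n} - \Exp_\cF 1_{A_n}$. By Lemma \ref{lem:poly}, the map $s \otimes \delta_g \mapsto s \, (g \cdot \zeta_n)$ extends to a bounded equivariant operator from the regular module to $\BL^2_\mu(X)$. Its composition with the projection onto $\HS$ must be zero, since otherwise polar decomposition would contradict singularity. So $\HS$ is orthogonal to every $\zeta_n$. These vectors span a dense subspace of $\BL^2_\mu(X) \ominus \BL^2_\mu(\cF)$, and hence $\salg(\HS) \subseteq \cF$. As $\epsilon$ was arbitrary, $\fh_G(\salg(\HS) \given \Sigma) = 0$, and Lemma \ref{lem:add} finishes the proof.
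\end{proof}

We turn to higher correlations. Let $u_0, \ldots, u_k$ be bounded real functions and let $s_0, \ldots, s_k$ be commuting formal variables with $s_i^2 = 0$. The cumulant $\kappa_\cF(u_0, \ldots, u_k)$ is the coefficient of $s_0 \cdots s_k$ in $\log \Exp_\cF \prod_{i=0}^k (1 + s_i u_i)$.

\begin{cor} \label{cor:cum}
Suppose that $r_\theta(\alpha \given \cF) \leq 1/2$. Let $f_1, \ldots, f_k : X \rightarrow [-1,1]$ be $\alpha$-measurable and let $f_0$ be any bounded real measurable function. Then almost everywhere
$$\sum_{g_1, \ldots, g_k \in G} \kappa_\cF(f_0, \, g_1 \cdot f_1, \ldots, g_k \cdot f_k)^2 \leq \Big( \frac{k^2}{\theta} \Big)^k \, \Exp_\cF (f_0^2).$$
\end{cor}

\begin{proof}
For $\mathbf{g} = (g_i) \in G^k$ put $u_i = g_i \cdot f_i$ and $U = \prod_{i=1}^k (1 + s_i u_i)$. For $J \subseteq [k]$, let $c_J(\mathbf{g})$ and $W_J(\mathbf{g})$ be the coefficients of $\prod_{i \in J} s_i$ in $1/\Exp_\cF U$ and in $U / \Exp_\cF U$, respectively. The $W_J$ are the usual Wick products. Both coefficients depend only on $(g_i)_{i \in J}$, and $c_J(\mathbf{g}) \in \BL^\infty_\mu(\cF)$. Directly from the definitions, $W_\varnothing = 1$, $\Exp_\cF W_J = 0$ for $J \neq \varnothing$, and
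\begin{equation} \label{eqn:wick}
W_J = \sum_{I \subseteq J} c_{J \setminus I} \prod_{i \in I} u_i, \qquad \kappa_\cF(f_0, u_1, \ldots, u_k) = \Exp_\cF (f_0 W_{[k]}).
\end{equation}

Set $K = k/\theta$. We claim that, for $|J| = j$ and every finitely supported family $a_{\mathbf{g}} \in \BL^\infty_\mu(\cF)$,
\begin{equation} \label{eqn:chaos}
\Big\| \sum_{\mathbf{g} \in G^J} a_{\mathbf{g}} W_J(\mathbf{g}) \Big\|^2 \leq (jK)^j \sum_{\mathbf{g} \in G^J} \|a_{\mathbf{g}}\|^2,
\end{equation}
where $0^0 = 1$. This is trivial for $j = 0$, and we proceed by induction. Let $j \geq 1$ and let $p$ be the sum on the left, so that $\Exp_\cF p = 0$. Expand $p$ using (\ref{eqn:wick}), and assign the term indexed by $\mathbf{g}$ and $I$ to the set $T = \{(i, g_i) : i \in I\}$. Then $\nabla_S p$ vanishes unless $S$ is the graph of some $\mathbf{h} \in G^I$ with $I \subseteq J$, in which case
$$\nabla_S p = \Big( \prod_{i \in I} h_i \cdot f_i \Big) \sum_{\mathbf{g} \, : \, \mathbf{g}|_I = \mathbf{h}} a_{\mathbf{g}} W_{J \setminus I}(\mathbf{g}).$$
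Lemma \ref{lem:poly} and the inductive hypothesis now give (\ref{eqn:chaos}), because
$$\sum_{i=1}^j \binom{j}{i} K^i \big( (j-i) K \big)^{j-i} \leq K^j \sum_{i=0}^j \binom{j}{i} (j-1)^{j-i} = (jK)^j.$$

Finally, fix $E \in \cF$ and a finite set $F \subseteq G^k$, and let $a_{\mathbf{g}} = 1_E \, \Exp_\cF(f_0 W_{[k]}(\mathbf{g}))$ for $\mathbf{g} \in F$. Then $\sum_F \|a_{\mathbf{g}}\|^2 = \langle 1_E f_0, \sum_F a_{\mathbf{g}} W_{[k]}(\mathbf{g}) \rangle$. By Cauchy--Schwarz and (\ref{eqn:chaos}), $\sum_F \|a_{\mathbf{g}}\|^2 \leq (kK)^k \int_E f_0^2 \, d\mu$. Since $E$ and $F$ are arbitrary, the corollary follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{intro:cum}]
Let $(\alpha_n)$ list the finite partitions contained in $\mathcal{D}$. Apply Theorem \ref{thm:main} with $\eta_n = 1/2$ and $\sum_n 3 \theta_n \sH(\alpha_n) \leq \epsilon$, and then apply Corollary \ref{cor:cum}.
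\end{proof}

\section{Bernoulli shifts and Pinsker algebras}

We close by showing that the bounds above are sharp and by identifying the Pinsker algebra. Recall that over a sofic group, the Rokhlin entropy of a Bernoulli shift with a finite-entropy base is the Shannon entropy of that base \cite{B10,AS}.

\begin{prop} \label{prop:sharp}
Let $G$ be a countably infinite sofic group. For each statement below there are a Bernoulli shift over $G$ and a partition $\alpha$, with $0 < \sH(\alpha) < \infty$, for which it holds.
\begin{enumerate}
\item[\rm (1)] Given $\theta, \eta \in (0,1)$: every invariant $\cF$ with $r_\theta(\alpha \given \cF) \leq \eta$ satisfies
$$\fh_G(\cF) \geq \frac{\theta \, \sH(\alpha)}{\theta - \log(1-\eta)}.$$
\item[\rm (2)] Given an integer $N \geq 1$: every invariant $\cF$ for which (\ref{eqn:bessel}) holds with some $L < N$ satisfies $\fh_G(\cF) \geq \sH(\alpha)/N$.
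\item[\rm (3)] Every invariant $\cF$ with $h_G(\cF) = 0$ has $r_\theta(\alpha \given \cF) = 1$ for all $\theta \in (0,1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\xi$ be the base partition of a Bernoulli shift with non-trivial finite base, let $|W| = N$, and put $\alpha = \xi^W$. Then $h_G(\xi) = \sH(\xi) = \sH(\alpha)/N$. For $A \in \xi$, the function $f = 1_A - \Exp_\cF 1_A$ is $\cF \vee g \cdot \alpha$-measurable for every $g \in W^{-1}$. The set $P$ meets $W^{-1}$ with probability $1 - (1-\theta)^N$, so
\begin{equation} \label{eqn:force}
r_\theta(\alpha \given \cF) < 1 - (1-\theta)^N \quad \Longrightarrow \quad \xi \subseteq \cF.
\end{equation}

(1). Take $N$ least with $(1-\theta)^N < 1 - \eta$. Then $\theta (N-1) \leq -\log(1-\eta)$, and (\ref{eqn:force}) gives $\fh_G(\cF) \geq \sH(\alpha)/N$.

(2). Taking $f_g = f$ for $g \in W^{-1}$ in (\ref{eqn:bessel}) gives $N^2 \|f\|^2 \leq L N \|f\|^2$. So $f = 0$ for every $A \in \xi$, and $\xi \subseteq \cF$.

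(3). Let the base be a product of finite spaces with entropies $4^{-j}$, $j \geq 1$, and let $\xi_j$ be the corresponding partitions. Choose $|W_j| = 2^j$ and set $\alpha = \bigvee_j \xi_j^{W_j}$. This partition has entropy $1$, and in particular it is countable modulo null sets. If $r_\theta(\alpha \given \cF) < 1$, then the argument for (\ref{eqn:force}) shows that $\xi_j \subseteq \cF$ for large $j$. On the other hand, Lemma \ref{lem:add} gives $\sum_j \sH(\xi_j) = h_G(\Borel(X)) \leq \sum_j h_G(\xi_j)$, and hence $h_G(\xi_j) = \sH(\xi_j) > 0$ for every $j$.
\end{proof}

The ratio of the upper bound in Theorem \ref{intro:main} to the lower bound in (1) is $(1 + 1/\eta)(\theta - \log(1-\eta))$, which tends to $1$ as $\eta$ and $\theta/\eta$ tend to $0$.

For the last proof we use two results of Glasner, Thouvenot, and Weiss on ergodic actions of amenable groups \cite{GTW}. First, the Pinsker algebra of a direct product is the product of the Pinsker algebras. Second, by their relative disjointness theorem, any invariant sub-$\sigma$-algebra $\cY$ and the Pinsker algebra $\Pi$ are independent relative to $\cY \cap \Pi$.

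\begin{proof}[Proof of Corollary \ref{intro:pinsker}]
Let $\Pi$ be the Pinsker algebra of $X$ and let $\cC$ be the intersection in the statement. Theorem \ref{intro:main}, with $\eta = 1/2$ and $\theta \rightarrow 0$, gives $\fh_G(\cC) = 0$. So $\cC \subseteq \Pi$.

Conversely, suppose $r_\theta(\alpha \given \cF) < 1$ and let $\cY$ be the $\theta$-sample of $\alpha$. Bernoulli shifts have trivial Pinsker algebra, so $\Pi$ is also the Pinsker algebra of $X \times 2^G$. Let $f \in \BL^2_\mu(\Pi)$. Then $u = f - \Exp_{\cY \cap \Pi} f$ is a function on $X$ that is orthogonal to all $\cY$-measurable functions. For finite $T \subseteq G$ and $C \in \alpha^T$, the set $C \times \{P : T \subseteq P\}$ belongs to $\cY$, and thus $\theta^{|T|} \int_C u \, d\mu = 0$. Since $\alpha$ generates, $u = 0$ and $f$ is $\cY$-measurable. So $f - \Exp_\cF f$ is $\cF \vee \cY$-measurable, and by Lemma \ref{lem:es} it is fixed by $M$. As $r_\theta(\alpha \given \cF) < 1$, it must vanish. We conclude that $\Pi \subseteq \cF$.
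\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} M. Ab\'ert and B. Weiss, \textit{Bernoulli actions are weakly contained in any free action}, Ergodic Theory Dynam. Systems 33 (2013).

\bibitem{AS} A. Alpeev and B. Seward, \textit{Krieger's finite generator theorem for actions of countable groups III}, Ergodic Theory Dynam. Systems 41 (2021); arXiv:1705.09707.

\bibitem{Au} T. Austin, \textit{Measure concentration and the weak Pinsker property}, Publ. Math. Inst. Hautes \'Etudes Sci. 128 (2018).

\bibitem{B10} L. Bowen, \textit{Measure conjugacy invariants for actions of countable sofic groups}, J. Amer. Math. Soc. 23 (2010).

\bibitem{B22} L. Bowen, \textit{Sofic homological invariants and the weak Pinsker property}, Amer. J. Math. 144 (2022).

\bibitem{DG} A. H. Dooley and V. Ya. Golodets, \textit{The spectrum of completely positive entropy actions of countable amenable groups}, J. Funct. Anal. 196 (2002).

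\bibitem{ES} B. Efron and C. Stein, \textit{The jackknife estimate of variance}, Ann. Statist. 9 (1981).

\bibitem{Ek} I. Ekeland, \textit{On the variational principle}, J. Math. Anal. Appl. 47 (1974).

\bibitem{El} R. Eldan, \textit{Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation}, arXiv:1811.11530.

\bibitem{GTW} E. Glasner, J.-P. Thouvenot, and B. Weiss, \textit{Entropy theory without a past}, Ergodic Theory Dynam. Systems 20 (2000).

\bibitem{H1} B. Hayes, \textit{Polish models and sofic entropy}, J. Inst. Math. Jussieu 17 (2018).

\bibitem{H2} B. Hayes, \textit{Mixing and spectral gap relative to Pinsker factors for sofic groups}, arXiv:1509.07839.

\bibitem{LA} C. T. Li and V. Anantharam, \textit{A unified framework for one-shot achievability via the Poisson matching lemma}, arXiv:1812.03616.

\bibitem{LE} C. T. Li and A. El Gamal, \textit{Strong functional representation lemma and applications to coding theorems}, arXiv:1701.02827.

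\bibitem{Mo} A. Montanari, \textit{Estimating random variables from random sparse observations}, European Trans. Telecommun. 19 (2008).

\bibitem{RT} P. Raghavendra and N. Tan, \textit{Approximating CSPs with global cardinality constraints using SDP hierarchies}, Proc. ACM--SIAM Symposium on Discrete Algorithms (2012).

\bibitem{RS} V. A. Rokhlin and Ya. G. Sinai, \textit{Construction and properties of invariant measurable partitions}, Dokl. Akad. Nauk SSSR 141 (1961).

\bibitem{S1} B. Seward, \textit{Krieger's finite generator theorem for actions of countable groups I}, Invent. Math. 215 (2019).

\bibitem{S2} B. Seward, \textit{Weak containment and Rokhlin entropy}, arXiv:1602.06680.

\bibitem{S3} B. Seward, \textit{The Koopman representation and positive Rokhlin entropy}, arXiv preprint, April 2018.

\bibitem{ST} B. Seward and R. D. Tucker-Drob, \textit{Borel structurability on the $2$-shift of countable groups}, Ann. Pure Appl. Logic 167 (2016).

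\end{thebibliography}

\end{document}
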